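\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{\bf\large Uniqueness and stability of endemic equilibria for diffusive epidemic models in a heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question whether a reaction-diffusion SIR model with recruitment and mass action has a unique, globally stable endemic equilibrium whenever $R_0>1$ is answered in the negative. For a general class of compartmental models, it is shown that global stability holds if newly infected individuals have at least the diffusion length of susceptible ones. If the infected diffusion lengths are small and the dimension is at least two, then a heterogeneous transmission rate alone can produce, up to a small $C^1$ error, any competitive Lotka--Volterra system on an attracting invariant manifold. This gives arbitrarily many stable endemic equilibria and stable periodic orbits. For the SIR model these occur on every smooth bounded domain of dimension at least two and for every pair of positive diffusion rates. On an interval its endemic equilibrium is unique, but it can be unstable.

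\noindent{\bf Keywords}: Endemic equilibrium; global stability; reaction-diffusion; heterogeneous environment; invariant manifold.
\end{abstract}

\section{Introduction}

The classical epidemic models with recruitment and mass action obey a threshold law. The disease dies out if the basic reproduction number $R_0$ is at most one. If $R_0>1$, there is exactly one endemic equilibrium, and it attracts all solutions in which infection is present. For ordinary differential equations this is known for the SIR model \cite{KW}, the SEIR model \cite{LM}, the basic virus model \cite{Kor} and staged progression models \cite{GL}.

The number $R_0$ is also defined for reaction-diffusion models in a heterogeneous habitat, where it still decides whether the disease can invade \cite{Thieme,WZ}. Much less is known about what follows the invasion. The basic example is
\begin{equation}\label{sir}
\begin{cases}
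S_t=d_S\Delta S+b(x)-\mu(x)S-\beta(x)SI,&x\in\Om,\ t>0,\\
I_t=d_I\Delta I+\beta(x)SI-(\mu(x)+\gamma(x))I,&x\in\Om,\ t>0,
\end{cases}
\end{equation}
with no-flux boundary conditions. Here $b,\mu,\beta,\gamma$ are the rates of recruitment, death, transmission and recovery. Kuniya and Wang \cite{KuW} proved the threshold law when one of the two diffusion rates is zero. To our knowledge, both the uniqueness and the global stability of the endemic equilibrium have remained open when both populations move. The difficulty is that the system has no comparison principle, and that the usual Lyapunov function needs a spatial weight which suits two different diffusion operators.

In this paper we settle this question for \eqref{sir}, and we treat at the same time the general model
\begin{equation}\label{main}
\begin{cases}
S_t=d_S\Delta S+b(x)-\mu(x)S-\beta(x)S\,(c\cdot w),&x\in\Om,\ t>0,\\
w_t=D\Delta w+\beta(x)S\,(c\cdot w)\,p-V(x)w,&x\in\Om,\ t>0,\\
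\partial_{\mathbf n}S=0,\quad\partial_{\mathbf n}w=0,&x\in\partial\Om,\ t>0.
\end{cases}
\end{equation}
The habitat $\Om\subset\R^N$ is a smooth bounded domain. The vector $w=(w_1,\dots,w_n)^T$ lists the infected compartments, and $D={\rm diag}(d_1,\dots,d_n)$. The vector $c$ gives their infectivities, $p$ distributes new infections among them, and $V$ describes transitions and removal.

We find that the outcome depends on the diffusion lengths $\sqrt{d_S/\mu}$ and $\sqrt{d_i/V_{ii}}$. An endemic equilibrium is globally attractive if the second length is at least the first for every compartment that receives new infections (Theorem \ref{stable}). If $N\ge2$ and the infected lengths are small, a single disease can behave like any community of competing species (Theorem \ref{realize}). In particular it can have any number of stable endemic equilibria and stable periodic orbits, although all coefficients except $\beta$ are constant and $R_0$ is close to one (Corollary \ref{many}). For \eqref{sir}, uniqueness holds for all coefficients if and only if $N=1$, and global stability fails in every dimension (Propositions \ref{sirN} and \ref{sir1}).

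Related questions have been studied for other models. Global stability for the SIS model with standard incidence was conjectured in \cite{ABLN}, and special cases were proved in \cite{PL}. Convergence results are available for an SIS model with recruitment and constant coefficients \cite{LPW}, for a vector-host model \cite{MWW}, and for an SIRS model with equal diffusion rates and fast loss of immunity \cite{DL}. Multiple endemic equilibria were found in \cite{CS} for a mass action SIS model without births and deaths. The idea of prescribing the vector field on an invariant manifold of a parabolic equation is taken from Pol\'a\v cik \cite{Pol}, and the use of potential wells to do this on an arbitrary domain from Prizzi and Rybakowski \cite{PR}. In our problem the nonlinearity is fixed. The freedom comes from the shape of the infected profile $\phi$ in each well: it consumes susceptibles with weight $\phi$, but it responds to them with weight $\phi^2$, and these two weights can be placed independently.

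We use the following notation. The operator $\Delta$ carries Neumann conditions unless stated otherwise. We write $X=C(\overline\Om,\R^n)$, and $\|\cdot\|_{q\to q'}$ for the operator norm from $L^q$ to $L^{q'}$. For a vector, $\xi\gg0$ means that all components are positive. A matrix is cooperative if its off-diagonal entries are nonnegative, and $s(\cdot)$ is the spectral bound. The open ball of radius $\rho$ about $0\in\R^m$ is $B_\rho$. An endemic equilibrium is a steady state with $S>0$ and $w\gg0$ on $\overline\Om$.

Section 2 collects the tools. Section 3 contains the results for large and for small infected diffusion rates. Section 4 applies them to specific models, and the Appendix proves an invariant manifold lemma.

\section{Some preliminaries}

Put $F=pc^T$. We assume throughout:
\begin{enumerate}
\item[(A1)] $d_S,d_1,\dots,d_n>0$. The functions $b,\mu,\beta$ are positive and H\"older continuous on $\overline\Om$. The vectors $p,c$ are constant, nonnegative and nonzero.
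\item[(A2)] $V$ is H\"older continuous, $-V(x)$ is cooperative, and there is a constant vector $\zeta^0\gg0$ with $V(x)^T\zeta^0\gg0$ on $\overline\Om$.
\item[(A3)] $F-V(x)$ is irreducible for each $x\in\overline\Om$.
\end{enumerate}
Let $\cG=(\mu-d_S\Delta)^{-1}$. The disease-free equilibrium is $(S^0,0)$ with $S^0=\cG b$. The following is proved in \cite{Thieme,WZ}.

\begin{proposition}\label{R0}
Let $R_0$ be the spectral radius of $(V-D\Delta)^{-1}\beta S^0F$ on $X$. Then $R_0-1$ and $s(D\Delta+\beta S^0F-V)$ have the same sign.
\end{proposition}

The first lemma gives smoothing estimates that do not deteriorate when the transitions between compartments become fast.

\begin{lemma}\label{heat}
Let $B$ be a constant cooperative matrix and $t>0$. The $(i,j)$ entry of $e^{t(D\Delta+B)}$ equals $\int e^{s\Delta}\,m_{ij}(ds)$, where $m_{ij}$ is a nonnegative measure on $[t\min_l d_l,\,t\max_l d_l]$ of mass $(e^{tB})_{ij}$.
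\end{lemma}
\begin{proof}
Expand the semigroup in the Dyson series with respect to the off-diagonal part of $B$. Every term is an integral, with nonnegative weight, of products of operators $e^{t_ld_{i_l}\Delta}$ with $\sum t_l=t$. This gives the representation. The mass is found by applying it to constant functions.
\end{proof}

\begin{lemma}\label{bounded}
A solution of \eqref{main} with nonnegative continuous initial data is global, nonnegative and bounded, and its orbit is precompact in $C(\overline\Om)\times X$. If $w(\cdot,0)\not\equiv0$, then $S>0$ and $w\gg0$ for $t>0$.
\end{lemma}
\begin{proof}
The maximum principle and (A3) give the sign assertions and the bound $S\le\max\{\|S(\cdot,0)\|_\infty,\|b/\mu\|_\infty\}$. Hence $\beta SF-V\le B$ for a constant cooperative matrix $B$, and the solution is global. By (A2), the quantity $Z=\int_\Om\big((\zeta^0\cdot p)S+\zeta^0\cdot w\big)dx$ satisfies $Z'\le C_1-C_2Z$ with $C_2>0$. So $w$ is bounded in $L^1$. Comparison and Lemma \ref{heat} give $\|w(t+1)\|_\infty\le C\|w(t)\|_1$. Precompactness follows from parabolic regularity.
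\end{proof}

We also need a version of the invariant manifold theorem \cite[Section 6.1]{Henry}. The dependence of its constants matters, so a proof is given in the Appendix.

\begin{lemma}\label{manifold}
Let $e^{s\mathcal B}$ be a strongly continuous semigroup on a Banach space $Y$, with $\|e^{s\mathcal B}\|\le Ce^{-\omega s}$, where $C\ge1$ and $\omega>0$. Consider mild solutions of
\begin{equation}\label{abs}
a'=\ep f(a,y),\qquad y'=\mathcal By+\ep g(a,y),
\end{equation}
where $f$ and $g$ have $C^2$ norm at most $C$ on $\R^m\times\{\|y\|<1\}$. There are $\ep_0,C',\omega'>0$, depending only on $C$ and $\omega$, such that the following statements hold for $0<\ep<\ep_0$.
\begin{enumerate}
\item[(i)] There is an invariant graph $y=\sigma(a)$, $a\in\R^m$, with $\|\sigma\|_{C^1}\le C'\ep$.
\item[(ii)] A solution with $\|y(0)\|\le1/(2C)$ is global, and there is a solution $(a^*,\sigma(a^*))$ on the graph such that, for $s\ge0$,
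\begin{equation}\label{phase}
|a(s)-a^*(s)|+\|y(s)-\sigma(a^*(s))\|\le C'e^{-\omega's}\|y(0)-\sigma(a(0))\|.
\end{equation}
\end{enumerate}
\end{lemma}

\section{The effect of diffusion rates on endemic equilibria}

\subsection{Large infected diffusion rates}

We combine the Volterra function used in \cite{Kor,KW} with an adjoint eigenfunction as weight, as in the relative entropy method of \cite{MMP}. Condition \eqref{length} below makes this weight admissible for the susceptible equation too.

\begin{theorem}\label{stable}
Assume (A1)--(A3) and
\begin{equation}\label{length}
d_SV_{ii}(x)\le d_i\mu(x)\quad\text{for all $x\in\overline\Om$ and all $i$ with $p_i>0$}.
\end{equation}
If $(S^*,w^*)$ is an endemic equilibrium, then every nonnegative solution with $w(\cdot,0)\not\equiv0$ converges to it uniformly. In particular there is no other endemic equilibrium.
\end{theorem}

\begin{proof}
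Let $B=\beta S^*F-V$. Since $D\Delta w^*+Bw^*=0$ and $w^*\gg0$, the principal eigenvalue of $D\Delta+B$ is zero. By the Krein--Rutman theorem there is $\zeta\gg0$ with $D\Delta\zeta+B^T\zeta=0$. Then $d_i\Delta\zeta_i\le V_{ii}\zeta_i$. By \eqref{length}, the positive function $\varphi=p\cdot\zeta$ satisfies
\begin{equation}\label{super}
d_S\Delta\varphi-\mu\varphi\le0.
\end{equation}
Put $\Phi(z)=z-1-\ln z$, and for $t>0$ define
\[
q=S/S^*,\qquad z_i=w_i/w_i^*,\qquad e_0=S^*\Phi(q),\qquad e_i=w_i^*\Phi(z_i).
\]
We have
\[
\Delta e_0=(1-1/q)\Delta S-(\ln q)\Delta S^*+S^*|\nabla\ln q|^2,
\]
and the same formula holds for each $e_i$. The equations for $S$ and $S^*$ therefore give
\begin{equation}\label{e0}
\partial_te_0\le d_S\Delta e_0-\mu e_0-b\,\Phi(1/q)+\beta S^*\sum_jc_jw_j^*\big[\ln q-(q-1)z_j\big].
\end{equation}
Next write $w_t=D\Delta w+Bw+\beta S^*(q-1)(c\cdot w)p$, and use the identity
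\[
(1-1/z_i)z_j-\ln z_i=\Phi(z_j)-\Phi(z_j/z_i).
\]
Since $V_{ij}\Phi(z_j/z_i)\le0$ for all $i,j$, we obtain
\begin{equation}\label{ei}
\partial_te_i\le d_i\Delta e_i+\sum_jB_{ij}e_j+\beta S^*p_i\sum_jc_jw_j^*\big[(1-1/z_i)(q-1)z_j-\Phi(z_j/z_i)\big].
\end{equation}
The two square brackets in \eqref{e0} and \eqref{ei} add up to $-\Phi(qz_j/z_i)\le0$. Multiply \eqref{e0} by $\varphi=\sum_ip_i\zeta_i$ and \eqref{ei} by $\zeta_i$, add, and integrate by parts. The equation for $\zeta$ and \eqref{super} yield
\[
\frac{d}{dt}\int_\Om\Big(\varphi e_0+\sum_i\zeta_ie_i\Big)dx\le-\int_\Om\varphi\,b\,\Phi(1/q)\,dx.
\]
The integral on the left is nonnegative, and $q$ is bounded above. Hence $\int_1^\infty\|S-S^*\|_2^2\,dt<\infty$.

By Lemma \ref{bounded}, the $\omega$-limit set consists of bounded entire solutions, and all of them have $S\equiv S^*$. For such a solution the first equation gives $c\cdot w\equiv c\cdot w^*$. Thus $w-w^*$ is a bounded entire solution of $v_t=D\Delta v-Vv$. This cooperative system is exponentially stable in $L^1$ by (A2), so $w\equiv w^*$.
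\end{proof}

\subsection{Small infected diffusion rates}

In this subsection we add the following assumption, and $\beta$ is the function to be chosen.
\begin{enumerate}
\item[(A4)] $N\ge2$, $b$ and $\mu$ are constant, and $D=dD_0$, $V=\nu V_0$ with fixed constant matrices $D_0,V_0$. The parameters satisfy $0<d\le\overline d$ and $\nu\ge\underline\nu$, where $\overline d,\underline\nu>0$ are arbitrary fixed numbers.
\end{enumerate}
The large parameter is $k=\nu/d$. It can be made large by slow movement or by a short infection.

By (A2), $\xi=V_0^{-1}p\ge0$. If $\xi_i=0$, the equation $(V_0\xi)_i=p_i$ forces $p_i=0$, and $(V_0)_{ij}=0$ whenever $\xi_j>0$. This contradicts (A3), so $\xi\gg0$. In the same way $\eta=(V_0^T)^{-1}c\gg0$. After moving a constant factor from $c$ to $\beta$, we may assume $c\cdot\xi=\eta\cdot p=1$. Then $J=F-V_0$ is cooperative and irreducible, with $J\xi=0$ and $J^T\eta=0$. So zero is a simple eigenvalue of $J$, and the other eigenvalues have negative real part. Denote
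\[
\tau=\eta\cdot\xi,\qquad\kappa=\eta\cdot D_0\xi,\qquad\Pi=\xi\eta^T/\tau.
\]
Note that $F\xi=p$ and $\Pi F\Pi=\Pi/\tau$.

We shall reproduce the competitive Lotka--Volterra system
\begin{equation}\label{LV}
a_i'=H^0_i(a):=a_i\Big(r_i-\sum_{j=1}^mA_{ij}a_j\Big),\qquad 1\le i\le m,
\end{equation}
where $r_i>0$ and $A_{ij}>0$ are arbitrary. Each species will be a separate focus of infection. The next lemma constructs the profiles of these foci.

\begin{lemma}\label{profiles}
For any $\delta>0$ there are smooth domains $\Om_1,\dots,\Om_m$ with disjoint closures in $\Om$, a function $U_0\in C^\infty(\overline\Om)$, and functions $\phi_j\in C^\infty(\overline\Om_j)$, extended by zero, such that
\begin{equation}\label{ground}
\kappa\Delta\phi_j+U_0\phi_j=0\ \text{ and }\ \phi_j>0\ \text{ in }\Om_j,\qquad\phi_j=0\ \text{ on }\partial\Om_j,
\end{equation}
and the numbers
\[
\widetilde A_{ij}=\frac{\int_\Om\phi_i^2\,\cG\phi_j\,dx}{\int_\Om\phi_i^2\,dx}
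\]
satisfy $|\widetilde A_{ij}-A_{ij}|<\delta$ for all $i,j$.
\end{lemma}

\begin{proof}
The kernel $G(x,y)$ of $\cG$ is positive and continuous off the diagonal. Its singularity is of order $|x-y|^{2-N}$ for $N\ge3$ and logarithmic for $N=2$. In both cases $G(x,y)\to\infty$ as $y\to x\in\Om$, and $G(x,y)\le C|x-y|^{3/2-N}$.

Fix distinct points $x^1,\dots,x^m\in\Om$. Choose further distinct points $y^{ij}$ close to $x^i$, and put $\alpha_{ij}=A_{ij}/G(x^i,y^{ij})$. These weights tend to zero as $y^{ij}\to x^i$, so we can arrange that
\[
\Big|\sum_l\alpha_{lj}G(x^i,y^{lj})-A_{ij}\Big|<\delta/2\quad\text{for all }i,j.
\]
Since $N\ge2$, compactly supported diffeomorphisms of $\Om$ act transitively on ordered tuples of distinct points of any given length. Applying one of them to $m$ disjoint closed balls, we get smooth domains $\Om_j$ with disjoint closures such that $\Om_j$ contains $x^j,y^{1j},\dots,y^{mj}$.

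Mollify the measure with masses $\alpha_{lj}$ at the points $y^{lj}$, $1\le l\le m$. This gives nonnegative functions $m_j\in C_c^\infty(\Om_j)$, and small balls $O_i\subset\Om_i$ centered at $x^i$, such that
\begin{equation}\label{onballs}
|\cG m_j-A_{ij}|<\delta/2\quad\text{on }O_i.
\end{equation}
Let $e_j>0$ be a principal Dirichlet eigenfunction of $\Om_j$. Take nonnegative $\vartheta\in C_c^\infty(\R)$ and $\vartheta_j\in C_c^\infty(O_j)$ with $\vartheta(0)>0$ and $\vartheta_j(x^j)>0$. For $\varrho>0$ set
\[
\phi_j=\varrho e_j+m_j+n_j,\qquad n_j(x)=\varrho^{-3/4}\,\vartheta\big((x_1-x^j_1)/\varrho\big)\,\vartheta_j(x).
\]
As $\varrho\to0$, the integral $\int n_j^2\,dx$ grows like $\varrho^{-1/2}$. Hence the probability measure $\phi_i^2\,dx/\int\phi_i^2\,dx$ gives mass tending to one to $O_i$. On the other hand, $|y'|^{3/2-N}$ is locally integrable in $\R^{N-1}$, so $\|\cG n_j\|_\infty\le C\varrho^{1/4}$. Thus $\cG\phi_j\to\cG m_j$ uniformly. By \eqref{onballs}, the estimate on $\widetilde A_{ij}$ holds for small $\varrho$.

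Fix such a $\varrho$. The function $-\kappa\Delta\phi_j/\phi_j$ is smooth in $\Om_j$ and constant near $\partial\Om_j$. Let $U_0$ be a common smooth extension of these $m$ functions.
\end{proof}

Fix the objects of Lemma \ref{profiles}, and a smooth function $\chi\ge0$ on $\overline\Om$ whose zero set is $\bigcup_j\overline\Om_j$. For $M>0$ denote
\[
U_M=U_0-M\chi,\qquad\cL=D_0\Delta+kJ+U_MF,\qquad T(s)=e^{s\cL},
\]
and define the projection
\[
P_*v=\sum_j\ell_j^*(v)\,\phi_j\xi,\qquad\ell_j^*(v)=\frac{\int_\Om\phi_j\,\eta\cdot v\,dx}{\tau\int_\Om\phi_j^2\,dx}.
\]

\begin{lemma}\label{split}
There are $C,\omega>0$ with the following property. For each $\ep\in(0,1)$ there are $M$ and $k_1$ such that, for $k\ge k_1$, the semigroup $T(s)$ is positive and commutes with a projection $P$ of rank $m$, whose range lies in $X$, and
\begin{enumerate}
\item[(i)] $\|T(1)\|_{2\to\infty}+\|P\|_{2\to\infty}\le C$, and $\|T(s)(I-P)\|_{\infty\to\infty}\le Ce^{-\omega s}$ for $s\ge0$;
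\item[(ii)] $\|P-P_*\|_{2\to2}\le\ep^2$ and $\|\cL P\|_{\infty\to\infty}\le\ep^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} We prove bounds independent of $M$ and $k$. Let $k\ge\|U_M\|_\infty$ and $\Lambda=\|U_0\|_\infty$. The matrix $kJ+U_MF$ is cooperative and is bounded above by $B=kJ+\Lambda F$. Hence $0\le T(s)\le e^{s(D_0\Delta+B)}$. Since $B\xi=\Lambda p\le C\xi$, the entries of $e^{sB}$ are bounded for $0\le s\le1$, uniformly in $k$. Lemma \ref{heat} gives
\begin{equation}\label{unif}
\|T(s)\|_{2\to2}+\|T(s)\|_{\infty\to\infty}+\|T(1)\|_{2\to\infty}\le C,\qquad0\le s\le1.
\end{equation}

{\bf Step 2.} We let $k\to\infty$ with $M$ fixed. On the eigenspace of $-\Delta$ with eigenvalue $\lambda$, the operator $e^{s(D_0\Delta+kJ)}$ acts as the matrix $e^{s(kJ-\lambda D_0)}$. Perturbation of the simple eigenvalue zero of $J$ shows that this matrix tends to $e^{-s\lambda\kappa/\tau}\Pi$ for $s>0$. By Lemma \ref{heat} its norm is at most $Ce^{-s\lambda\min_i(D_0)_{ii}}$, uniformly in $k$. Therefore $e^{s(D_0\Delta+kJ)}\to e^{s(\kappa/\tau)\Delta}\Pi$ in the operator norm of $L^2$. Apply dominated convergence to the Dyson series for the bounded perturbation $U_MF$. Since $\Pi F\Pi=\Pi/\tau$, we find
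\[
\|T(s)-e^{sL_M}\Pi\|_{2\to2}\to0\quad(s>0),\qquad L_M=\tau^{-1}(\kappa\Delta+U_M).
\]

{\bf Step 3.} We let $M\to\infty$. Let $L_*$ be $\tau^{-1}(\kappa\Delta+U_0)$ on $\Om_*=\bigcup_j\Om_j$ with Dirichlet conditions. List the eigenvalues of $L_M$ and $L_*$ in decreasing order as $\lambda_l(M)$ and $\lambda_l^*$. By the min-max principle, $\lambda_l(M)$ is nonincreasing in $M$ and $\lambda_l(M)\ge\lambda_l^*$. Hence the normalized $l$-th eigenfunction $v$ of $L_M$ has $\|v\|_{H^1}$ and $M\int\chi v^2dx$ bounded.

Along a subsequence these eigenfunctions converge, weakly in $H^1$ and strongly in $L^2$, to orthonormal functions that vanish outside $\Om_*$. The limits belong to $H_0^1(\Om_*)$ and are eigenfunctions of $L_*$, with eigenvalues $\lim\lambda_l(M)\ge\lambda^*_l$. It follows that $\lambda_l(M)\to\lambda_l^*$ and that the limits form a complete system in $L^2(\Om_*)$. As $\lambda_l(M)\le\lambda_l(0)\to-\infty$ when $l\to\infty$, we conclude that $\|e^{sL_M}-e^{sL_*}\|_{2\to2}\to0$ for $s>0$. Here $e^{sL_*}$ acts by restriction to $\Om_*$ and extension by zero.

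{\bf Step 4.} We construct $P$. Put $T_*(s)=e^{sL_*}\Pi$. Take first $M$ and then $k$ large. By Steps 1--3, the operators $T(1)$ and $Q=\int_0^1T(s)\,ds$ are then as close as we wish, in the operator norm of $L^2$, to $T_*(1)$ and $\int_0^1T_*(s)\,ds$.

By \eqref{ground}, zero is the principal eigenvalue of $L_*$ on each $\Om_j$. So $T_*(s)P_*=P_*$, the operator $P_*$ is the spectral projection of $T_*(1)$ for the eigenvalue one, and the rest of the spectrum lies in $|z|<e^{-\omega}$ for some $\omega>0$. Integrate the resolvent of $T(1)$ over a fixed small circle about one and over $|z|=e^{-\omega}$. This gives a projection $P$ of rank $m$, commuting with $T(s)$ and arbitrarily close to $P_*$, such that
\[
\|T(j)(I-P)\|_{2\to2}\le Ce^{-\omega j},\qquad j=0,1,2,\dots
\]
On the range of $P$, both $T(1)$ and $Q$ are arbitrarily close to the identity. The formula $P=T(1)\big(T(1)|_{{\rm ran}P}\big)^{-1}P$ and \eqref{unif} now prove (i). Finally $\cL QP=(T(1)-I)P$, so $\|\cL P\|_{2\to2}$ is arbitrarily small. Since $\cL P=P\cL P$, part (ii) follows from the bound on $\|P\|_{2\to\infty}$.
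\end{proof}

Now we prove the main result. Stability refers to the uniform norm, and for periodic solutions it is meant orbitally.

\begin{theorem}\label{realize}
Assume (A1)--(A4), and let a system \eqref{LV} and numbers $\rho,\delta>0$ be given. There is $k_0$ such that, whenever $\nu/d\ge k_0$, there is a positive $\beta\in C^\infty(\overline\Om)$ for which $1<R_0<1+\delta$ and the following statements hold.
\begin{enumerate}
\item[(i)] Model \eqref{main} has a locally invariant, exponentially attracting $C^1$ manifold parametrized by $a\in B_\rho$. After a constant rescaling of time, the flow on it is $a'=H(a)$, where $\|H-H^0\|_{C^1(B_\rho)}<\delta$.
\item[(ii)] Let $\Gamma_1,\dots,\Gamma_l\subset B_\rho\cap[0,\infty)^m$ be distinct hyperbolic attracting equilibria or periodic orbits of \eqref{LV}, and let $\delta$ be sufficiently small. Then they correspond to $l$ distinct asymptotically stable endemic equilibria or positive periodic orbits, respectively, of \eqref{main}.
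\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} We define $\beta$ and rescale. Apply Lemma \ref{profiles} with a tolerance so small that replacing $A$ by $\widetilde A$ changes $H^0$ by less than $\delta/2$ in $C^1(B_\rho)$. Choose $R\in C^\infty(\overline\Om)$ with $R=r_j$ on $\Om_j$. Let $\ep>0$ be small, take $M$, $k_1$ and $P$ from Lemma \ref{split}, and set
\[
h=1+\frac{U_M+\ep R}{k},\qquad\beta=\frac{\nu h}{S^0},\qquad S^0=\frac b\mu.
\]
Choose $k_0\ge\max\{k_1,1\}$ so that $\|h-1\|_\infty\le\ep$ for $k\ge k_0$. All constants below are independent of $\ep$, $d$ and $\nu$, as long as $k\ge k_0$. The substitution
\[
S=S^0\Big(1-\frac{\ep u}{k}\Big),\qquad w=\frac{\ep S^0}{k\nu}\,v,\qquad s=d\,t
\]
turns \eqref{main} into
\begin{equation}\label{scaled}
\begin{split}
u_s&=d^{-1}\big[(d_S\Delta-\mu)u+h\,c\cdot v\big]+\ep g_1(u,v),\\
v_s&=\cL(I-P)v+\ep g_2(u,v),
\end{split}
\end{equation}
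where
\[
g_1=-\nu^{-1}hu\,(c\cdot v),\qquad g_2=(R-hu)Fv+\ep^{-1}\cL Pv.
\]
By (A4) and Lemma \ref{split}(ii), these are quadratic polynomials on $C(\overline\Om)\times X$ with uniformly bounded coefficients.

{\bf Step 2.} We construct the manifold. Let $\psi_j=P(\phi_j\xi)$. These functions form a basis of the range of $P$, and we define the functionals $\ell_j$ by $Pv=\sum_j\ell_j(v)\psi_j$. Lemma \ref{split} gives
\begin{equation}\label{close}
\|\psi_j\|_\infty\le C,\qquad\|\psi_j-\phi_j\xi\|_2\le C\ep^2,\qquad|\ell_j(v)-\ell_j^*(v)|\le C\ep^2\|v\|_2.
\end{equation}
Put $z_j=(\cG(h\,c\cdot\psi_j),\psi_j)$ and $Y=\{(u,v)\in C(\overline\Om)\times X:Pv=0\}$. Every state has a unique representation
\[
(u,v)=\sum_ja_jz_j+y,\qquad a_j=\ell_j(v),\quad y\in Y.
\]
The linear operator obtained by deleting $g_1,g_2$ from \eqref{scaled} annihilates each $z_j$ and leaves $Y$ invariant. Let $\mathcal B$ be its part in $Y$. Then \eqref{scaled} has the form \eqref{abs}, with
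\[
f_j=\ell_j(g_2),\qquad g=(g_1,g_2)-\sum_jf_jz_j.
\]
Decrease $\omega$ so that $\omega\le\mu/(2\overline d)$. The $v$-component of $e^{s\mathcal B}y$ is bounded by $Ce^{-\omega s}\|y\|$ by Lemma \ref{split}(i). The same holds for the $u$-component by variation of constants, because
\[
\int_0^sd^{-1}e^{-\mu(s-s')/d}e^{-\omega s'}ds'\le\frac2\mu e^{-\omega s}.
\]
Multiply $f$ and $g$ by a fixed smooth, compactly supported function of $a$ which equals one on $B_{\rho+1}$. Lemma \ref{manifold} now applies with constants independent of $\ep,d,\nu$. It gives an attracting invariant graph $y=\sigma(a)$ with $\|\sigma\|_{C^1}=O(\ep)$.

{\bf Step 3.} We identify the flow. In the time variable $\ep s/\tau$, the flow on the graph is given by $H(a)=\tau f(a,\sigma(a))$. This differs from $\tau f(a,0)$ by $O(\ep)$ in $C^1(B_\rho)$. On this ball,
\[
f_i(a,0)=\ell_i\Big(\Big[R-h\sum_ja_j\cG(h\,c\cdot\psi_j)\Big]\sum_la_lF\psi_l+\ep^{-1}\sum_la_l\cL\psi_l\Big).
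\]
The last term is $O(\ep)$. The operator $\cG$ is bounded on both $L^2$ and $L^\infty$. Hence, by \eqref{close}, replacing $h,\psi_j,\ell_i$ by $1,\phi_j\xi,\ell_i^*$ in the other term changes the coefficients of this polynomial by $O(\ep)$. Recall that $c\cdot\xi=1$, $F\xi=p$, $\eta\cdot p=1$, and $\phi_i\phi_l=0$ for $i\ne l$. We obtain
\[
H_i(a)=a_i\Big(r_i-\sum_j\widetilde A_{ij}a_j\Big)+O(\ep)\quad\text{in }C^1(B_\rho).
\]
This proves (i) for small $\ep$.

{\bf Step 4.} We estimate $R_0$. The positive operator in Proposition \ref{R0} maps $\xi$ to a function bounded above by $(\max h)\xi$. So $R_0\le1+\ep$. Next, \eqref{phase} applied to the zero solution gives $\sigma(0)=0$. Thus the disease-free equilibrium lies on the manifold, at $a=0$, and $H'(0)={\rm diag}(r_i)+O(\ep)$. The linearization of \eqref{main} there has therefore an exponentially growing solution. It is block triangular with a stable $S$-block, so $s(D\Delta+\beta S^0F-V)>0$. Hence $R_0>1$.

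{\bf Step 5.} We prove (ii). Let $\Gamma$ be one of the given orbits. It does not contain the origin, which is repelling. By hyperbolicity, for small $\delta$ the field $H$ has an attracting orbit $\Gamma'$ of the same type near $\Gamma$. Moreover, $\Gamma$ has a neighborhood, independent of small $\delta$, whose $H$-orbits stay in $B_\rho$ and converge to $\Gamma'$.

Let $\widehat\Gamma$ be the lift of $\Gamma'$ to the graph. By \eqref{phase}, a solution that starts near $\widehat\Gamma$ stays near it and converges to it. Such a solution is not affected by the cutoff. So $\widehat\Gamma$ is asymptotically stable for \eqref{main}.

It remains to prove that $\widehat\Gamma$ is positive. Take $a^0\in\Gamma$ and the initial data
\[
v_0=T(1)\sum_ja_j^0\phi_j\xi\ge0,\qquad u_0=\sum_j\ell_j(v_0)\,\cG(h\,c\cdot\psi_j).
\]
For small $\ep$ the corresponding $S$ and $w$ are nonnegative. By Lemma \ref{split}, $a(0)=a^0+O(\ep^2)$ and
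\[
\|y(0)\|=\Big\|T(1)(P_*-P)\sum_ja_j^0\phi_j\xi\Big\|_\infty=O(\ep^2).
\]
By \eqref{phase}, this solution stays within $O(\ep)$ of a solution on the graph with $a^*(0)=a^0+O(\ep)$, and its $\omega$-limit set is $\widehat\Gamma$. Hence $\widehat\Gamma$ consists of nonnegative states. On it $a\ne0$, so $w\not\equiv0$, and Lemma \ref{bounded} gives strict positivity.
\end{proof}

\begin{corollary}\label{many}
Assume (A1)--(A4), and let $l\ge1$ and $\delta>0$. If $\nu/d$ is sufficiently large, then there is a positive $\beta\in C^\infty(\overline\Om)$ such that $1<R_0<1+\delta$, and \eqref{main} has at least $l$ asymptotically stable endemic equilibria and at least $l$ asymptotically stable, nonconstant, positive periodic orbits.
\end{corollary}

\begin{proof}
We first find a system \eqref{LV} with a hyperbolic attracting cycle. Take $m=5$, $r_i=5$, and the vectors $E_j=(e^{2\pi{\rm i}jl'/5})_{l'\in\mathbb Z_5}$. Let $A$ be the real circulant matrix with $AE_j=\alpha_jE_j$, where
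\[
\alpha_0=5,\qquad\alpha_{\pm1}=-\theta\mp{\rm i},\qquad\alpha_{\pm2}=1.
\]
Its entries are at least $(3-2\sqrt{1+\theta^2})/5$, which is positive for small $\theta$. Write $\ln a=\sum_jy_jE_j$. Then $y_j'$ is $-\alpha_j$ times the $j$-th Fourier coefficient of $a-E_0$. The equilibrium $E_0$ has eigenvalues $\theta\pm{\rm i},-1,-1,-5$. For $\theta=0$ and $z=y_1$, its center manifold is given to second order by
\[
y_0=-|z|^2,\qquad y_2=-\frac{z^2}{2(1+2{\rm i})},
\]
and the flow on it is
\[
z'={\rm i}\Big(z+y_0z+y_2\bar z+\frac12|z|^2z\Big)+O(|z|^4)={\rm i}z-\frac{1+3{\rm i}}5|z|^2z+O(|z|^4).
\]
The Hopf bifurcation is therefore nondegenerate and supercritical. For small $\theta>0$ there is a hyperbolic attracting cycle near $E_0$.

Now take $l$ copies of this system and $l$ copies of $a'=a(1-a)$. Let all competition coefficients between different copies equal $10$. On the cycle or the positive equilibrium of one copy, with the other copies absent, the total density is at least one. Every absent species has growth rate at most $5-10<0$ there. So these $2l$ orbits are hyperbolic and attracting in the full system, and Theorem \ref{realize} applies.
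\end{proof}

\begin{remark}
We do not claim that the constant in \eqref{length} is optimal. The number $k_0$ depends on the domain and on the system \eqref{LV}, and we have not estimated it.
\end{remark}

\section{Applications}

\subsection{The SIR model}

Let $\gamma\ge0$ be H\"older continuous. Model \eqref{sir} is the case $n=1$, $p=c=1$, $V=\mu+\gamma$ of \eqref{main}. For constant coefficients we take $d=d_I$, $\nu=\mu+\gamma$ and $\underline\nu=\mu$ in (A4). Theorem \ref{stable} and Corollary \ref{many} give the following.

\begin{proposition}\label{sirN}
Model \eqref{sir} has the following properties.
\begin{enumerate}
\item[(i)] If $d_S(\mu+\gamma)\le d_I\mu$ on $\overline\Om$, then an endemic equilibrium is unique and attracts all nonnegative solutions with $I(\cdot,0)\not\equiv0$.
\item[(ii)] Let $N\ge2$, $l\ge1$, and let $b,\mu,d_S$ be positive constants. Either fix any $d_I>0$ and take the constant $\gamma$ sufficiently large, or fix any constant $\gamma\ge0$ and take $d_I$ sufficiently small. Then, for some smooth $\beta>0$, there are at least $l$ asymptotically stable endemic equilibria and $l$ asymptotically stable positive periodic orbits.
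\end{enumerate}
\end{proposition}

Lemma \ref{profiles} needs $N\ge2$, and the situation on an interval is different. Part (i) below is an analogue of the uniqueness theorem of L\'opez-G\'omez and Pardo \cite{LP} for a predator-prey system. We prove it with compound matrices, for which see \cite{Mul}.

\begin{proposition}\label{sir1}
Let $\Om=(0,L)$.
\begin{enumerate}
\item[(i)] For all coefficients and all positive diffusion rates, \eqref{sir} has at most one endemic equilibrium.
\item[(ii)] For any positive constants $b,\mu,d_S$, there are constants $d_I,\gamma>0$ and a smooth $\beta>0$ for which the endemic equilibrium exists and is unstable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(S_1,I_1)$ and $(S_2,I_2)$ be endemic equilibria. Let $\varphi$ solve $d_S\varphi''=(\mu+\beta I_1)\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=0$. Then $\varphi,\varphi'>0$ on $(0,L]$. Define
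\[
y_1=\ln\frac{I_1}{I_2},\qquad y_2=d_II_1I_2\,y_1',\qquad y_3=\frac{S_1-S_2}{\varphi},\qquad y_4=d_S\varphi^2y_3'.
\]
The steady state equations give $y_2'=-\beta I_1I_2\varphi y_3$ and $y_4'=\beta S_2\varphi(I_1-I_2)$. Thus
\begin{equation}\label{cyc}
y_1'=a_1y_2,\qquad y_2'=-a_2y_3,\qquad y_3'=a_3y_4,\qquad y_4'=a_4y_1
\end{equation}
with positive continuous functions $a_i$. With $\alpha=d_S\varphi(L)\varphi'(L)>0$, the boundary conditions are
\[
y_2(0)=y_4(0)=0,\qquad y_2(L)=y_4(L)+\alpha y_3(L)=0.
\]
Let $Y,Z$ solve \eqref{cyc} with $Y(0)=(1,0,0,0)$ and $Z(0)=(0,0,1,0)$. Then $y$ is a linear combination of $Y$ and $Z$. The minors $m_{ij}=Y_iZ_j-Y_jZ_i$ satisfy the cooperative system
\begin{align*}
m_{13}'&=a_1m_{23}+a_3m_{14},&m_{21}'&=a_2m_{13},&m_{43}'&=a_4m_{13},\\
m_{24}'&=a_2m_{43}+a_4m_{21},&m_{23}'&=a_3m_{24},&m_{14}'&=a_1m_{24}.
\end{align*}
At $x=0$ we have $m_{13}=1$, and the other five vanish. Hence all six are positive on $(0,L]$. The determinant of the two conditions at $L$ is $m_{24}(L)+\alpha m_{23}(L)>0$. Therefore $y\equiv0$.

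(ii) {\bf Step 1.} We reduce the problem to a limiting linear system. Let $K>0$, and let $\phi>0$ be smooth with $\phi'(0)=\phi'(L)=0$. With $\nu=\mu+\gamma$ and $S^0=b/\mu$, put
\[
h=1-\frac{d_I\phi''}{\nu\phi},\qquad I^*=\frac{KS^0}{\nu^2}\phi,\qquad S^*=S^0\Big(1-\frac K\nu\cG(h\phi)\Big),\qquad\beta=\frac{\nu h}{S^*}.
\]
For large $\nu$ these functions are positive, and $(S^*,I^*)$ is an equilibrium. Write perturbations of it as $(-S^0u/\nu,\,I^*\psi)$, and let $\mathcal N\psi=\phi^{-2}(\phi^2\psi')'$ with Neumann conditions. The linearized system is
\[
u_t=d_Su''-(\mu+\beta I^*)u+Kh\phi\psi,\qquad\psi_t=d_I\mathcal N\psi-\frac{hS^0}{S^*}u.
\]
As $\nu\to\infty$, its zeroth order coefficients converge uniformly to those of
\begin{equation}\label{lim}
u_t=d_Su''-\mu u+K\phi\psi,\qquad\psi_t=d_I\mathcal N\psi-u.
\end{equation}
Isolated eigenvalues persist under small bounded perturbations, and an eigenvalue with positive real part implies instability \cite[Section 5.1]{Henry}. So it suffices to find $K,\phi,d_I$ for which \eqref{lim} has such an eigenvalue.

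{\bf Step 2.} We reduce to a scalar equation. For ${\rm Re}\,\lambda>0$ let $\cG_\lambda=(\lambda+\mu-d_S\Delta)^{-1}$. The eigenvalue problem for \eqref{lim} is
\[
(\lambda-d_I\mathcal N)\psi+K\cG_\lambda(\phi\psi)=0.
\]
In $L^2(\phi^2dx)$ the operator $\mathcal N$ is self-adjoint and nonpositive, has compact resolvent, and its kernel consists of the constants. Seek $\psi=1+\psi_1$ with $\psi_1$ orthogonal to the constants. For large $d_I$, the orthogonal component of the equation has a unique solution $\psi_1=O(1/d_I)$, analytic in $\lambda$, locally uniformly. The remaining equation is
\begin{equation}\label{char}
\lambda+K\,\frac{\int_0^L\phi^2\,\cG_\lambda\phi\,dx}{\int_0^L\phi^2dx}+O(1/d_I)=0.
\end{equation}

{\bf Step 3.} We choose the parameters. Take an even nonnegative $\vartheta\in C_c^\infty(\R)$ with $\int_0^\infty\vartheta\,dx=1$, and let
\[
\phi(x)=\varrho+\varrho^{-1}\vartheta\big((L-x)/\varrho\big)+\varrho^{-3}\vartheta(x/\varrho^4).
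\]
As $\varrho\to0$, the measure $\phi\,dx$ tends to the unit mass at $L$, while $\phi^2dx/\int\phi^2dx$ tends to the unit mass at $0$. The kernel of $\cG_\lambda$ is continuous. Hence the quotient in \eqref{char} converges, locally uniformly in $\lambda$, to the value of this kernel at $(0,L)$, namely
\[
\frac1{d_Sz\sinh(zL)},\qquad z=\sqrt{(\lambda+\mu)/d_S}.
\]
On the ray $\arg\lambda=\pi/4$, the function $W(\lambda)=\lambda d_Sz\sinh(zL)$ has no zeros, and its argument is $L\,{\rm Im}\,z+O(1)$, which tends to infinity. So $W(\lambda_0)<0$ at some point $\lambda_0$ of the ray. Put $K=-W(\lambda_0)$. The limiting function $\lambda(1+K/W(\lambda))$ has an isolated zero at $\lambda_0$. Take first $\varrho$ small and then $d_I$ large. By Hurwitz's theorem, \eqref{char} has a root near $\lambda_0$, and this root has positive real part.
\end{proof}

\subsection{Models with several infected compartments}

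For the SEIR model with progression rate $\alpha$, we have $w=(E,I)^T$ and
\[
p=\begin{pmatrix}1\\0\end{pmatrix},\qquad c=\begin{pmatrix}0\\1\end{pmatrix},\qquad V=\begin{pmatrix}\mu+\alpha&0\\-\alpha&\mu+\gamma\end{pmatrix}.
\]
In the basic virus model, $S$ is the density of target cells, and $w$ consists of infected cells and free virus. The vectors $p,c$ are the same, $V_{11}$ is the death rate of infected cells, $-V_{21}$ is the rate of virus production, and $V_{22}$ is the clearance rate. Both are cases of the chain model
\begin{equation}\label{chain}
\begin{cases}
S_t=d_S\Delta S+b-\mu S-\beta(x)S\sum_jc_jw_j,\\
\partial_tw_1=d_1\Delta w_1+\beta(x)S\sum_jc_jw_j-\nu_1w_1,\\
\partial_tw_i=d_i\Delta w_i+\alpha_{i-1}w_{i-1}-\nu_iw_i,\qquad2\le i\le n,
\end{cases}
\end{equation}
with Neumann conditions, positive constants $b,\mu,\alpha_i,\nu_i,c_n$, and $c_j\ge0$. It also describes staged progression. Here $V$ is triangular with positive diagonal and nonpositive off-diagonal entries, so (A2) holds with $\zeta^0=(V^T)^{-1}(1,\dots,1)^T$. The cycle $1\to2\to\dots\to n\to1$ gives (A3). Theorem \ref{stable}, and Corollary \ref{many} with $\nu=1$, yield the following.

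\begin{proposition}
Model \eqref{chain} has the following properties.
\begin{enumerate}
\item[(i)] If $d_S\nu_1\le d_1\mu$, then for every $\beta$ and all $d_2,\dots,d_n>0$, an endemic equilibrium is unique and attracts all nonnegative solutions with $w(\cdot,0)\not\equiv0$.
\item[(ii)] Let $N\ge2$ and $l\ge1$, and fix $d_S$ and the ratios $d_i/d_1$. For every sufficiently small $d_1$ there is a smooth $\beta>0$ with at least $l$ asymptotically stable endemic equilibria and $l$ asymptotically stable positive periodic orbits.
\end{enumerate}
\end{proposition}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{manifold}]
All constants depend only on $C$ and $\omega$. Let $\Sigma$ be the set of $C^1$ maps $\sigma:\R^m\to Y$ with $\|\sigma\|_\infty\le1/2$, $\|D\sigma\|_\infty\le1$ and ${\rm Lip}(D\sigma)\le1$. Taylor's formula gives $\|D\sigma_1-D\sigma_2\|_\infty\le C_1\|\sigma_1-\sigma_2\|_\infty^{1/2}$ on $\Sigma$. So $\Sigma$ is complete in the uniform metric.

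For $\sigma\in\Sigma$, let $a(s)$ solve $a'=\ep f(a,\sigma(a))$ with $a(0)=a_0$, and define
\[
(\mathcal T\sigma)(a_0)=\ep\int_{-\infty}^0e^{-s\mathcal B}g\big(a(s),\sigma(a(s))\big)\,ds.
\]
By Gronwall's inequality, three quantities are at most $C_1e^{C_1\ep|s|}$: the derivative of $a_0\mapsto a(s)$, the Lipschitz constant of this derivative, and the Lipschitz constant of $\sigma\mapsto a(s)$. For small $\ep$ the factor $e^{-\omega|s|}$ dominates the square of this bound. Thus $\mathcal T\sigma$ has $C^{1,1}$ norm $O(\ep)$, and $\mathcal T$ is a contraction of $\Sigma$. By variation of constants, the graph of its fixed point is invariant. This proves (i).

If $\|y(0)\|\le1/(2C)$, then $\|y(s)\|\le1/2+\ep C^2/\omega<1$, so the solution is global. Fix $s_0>0$ with $Ce^{-\omega s_0}\le1/4$. Put $e_j=\|y(js_0)-\sigma(a(js_0))\|$, and let $(a_j,\sigma(a_j))$ be the solution on the graph with $a_j(js_0)=a(js_0)$. For $js_0\le s\le(j+1)s_0$, Gronwall's inequality gives
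\begin{equation}\label{step}
|a(s)-a_j(s)|\le C_2\ep e_j,\qquad\|y(s)-\sigma(a_j(s))\|\le\big(Ce^{-\omega(s-js_0)}+C_2\ep\big)e_j.
\end{equation}
Hence $e_{j+1}\le e_j/2$ for small $\ep$. For $j\ge i$ and $is_0\le s\le(i+1)s_0$, following the flow on the graph backward from time $(j+1)s_0$ gives
\[
|a_{j+1}(s)-a_j(s)|\le C_3\,2^{-j}e^{C_1\ep(j+1-i)s_0}e_0.
\]
If $e^{C_1\ep s_0}\le3/2$, the sum over $j\ge i$ is at most $C_42^{-i}e_0$. So $a_j$ converges to a solution $a^*$ on the graph, and $|a^*-a_i|\le C_42^{-i}e_0$ on $[is_0,(i+1)s_0]$. Together with \eqref{step}, this proves \eqref{phase} with $\omega'=(\ln2)/s_0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABLN} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, {\it Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.
\bibitem{CS} K. Castellano and R. B. Salako, Multiplicity of endemic equilibria for a diffusive SIS epidemic model with mass-action, arXiv:2307.15155.
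\bibitem{DL} R. Ducasse and M. Laborde, Long-time behavior of the heterogeneous SIRS epidemiological model, arXiv:2402.00405.
\bibitem{GL} H. Guo and M. Y. Li, Global dynamics of a staged progression model for infectious diseases, {\it Math. Biosci. Eng.} 3 (2006), 513--525.
\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Kor} A. Korobeinikov, Global properties of basic virus dynamics models, {\it Bull. Math. Biol.} 66 (2004), 879--883.
\bibitem{KW} A. Korobeinikov and G. C. Wake, Lyapunov functions and global stability for SIR, SIRS, and SIS epidemiological models, {\it Appl. Math. Lett.} 15 (2002), 955--960.
\bibitem{KuW} T. Kuniya and J. Wang, Lyapunov functions and global stability for a spatially diffusive SIR epidemic model, {\it Appl. Anal.} 96 (2017), 1935--1960.
\bibitem{LPW} H. Li, R. Peng and Z.-A. Wang, On a diffusive SIS epidemic model with mass action mechanism and birth-death effect: analysis, simulations and comparison with other mechanisms, arXiv:1807.03451.
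\bibitem{LM} M. Y. Li and J. S. Muldowney, Global stability for the SEIR model in epidemiology, {\it Math. Biosci.} 125 (1995), 155--164.
\bibitem{LP} J. L\'opez-G\'omez and R. Pardo, Existence and uniqueness of coexistence states for the predator-prey model with diffusion: the scalar case, {\it Differential Integral Equations} 6 (1993), 1025--1031.
\bibitem{MWW} P. Magal, G. F. Webb and Y. Wu, On a vector-host epidemic model with spatial structure, arXiv:1802.05308.
\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, {\it J. Math. Pures Appl.} 84 (2005), 1235--1260.
\bibitem{Mul} J. S. Muldowney, Compound matrices and ordinary differential equations, {\it Rocky Mountain J. Math.} 20 (1990), 857--872.
\bibitem{PL} R. Peng and S. Liu, Global stability of the steady states of an SIS epidemic reaction-diffusion model, {\it Nonlinear Anal.} 71 (2009), 239--247.
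\bibitem{Pol} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, {\it J. Differential Equations} 119 (1995), 24--53.
\bibitem{PR} M. Prizzi and K. P. Rybakowski, Inverse problems and chaotic dynamics of parabolic equations on arbitrary spatial domains, {\it J. Differential Equations} 142 (1998), 17--53.
\bibitem{Thieme} H. R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, {\it SIAM J. Appl. Math.} 70 (2009), 188--211.
\bibitem{WZ} W. Wang and X.-Q. Zhao, Basic reproduction numbers for reaction-diffusion epidemic models, {\it SIAM J. Appl. Dyn. Syst.} 11 (2012), 1652--1673.
\end{thebibliography}

\end{document}
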